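\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Canadian Traveller Problem Is Easy with Two\\ Blocked Edges and Hard with Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Canadian Traveller Problem, a traveller must go from $s$ to $t$ in a graph where at most $k$ edges are blocked, and sees the status of an edge only from its endpoints. The goal is to minimise the worst-case travel time. Bellitto, Cohen, Escoffier, Nguyen and Rabie proved that the problem is NP-hard on undirected graphs for $k\geq 4$, and conjectured that it is NP-hard for $k=2$.

We settle the complexity for every $k$. For $k=2$ we give a strongly polynomial algorithm, so the conjecture is false unless $\mathrm{P}=\mathrm{NP}$. For every fixed $k\geq 3$ the problem is NP-complete, and it is NP-hard to approximate within any constant factor below $5/4$, even on simple graphs with unit lengths. On directed graphs, hardness starts at $k=2$.

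We also strengthen their PSPACE-completeness theorem for the locally informed temporal problem: it holds when the underlying graph has treewidth two, whereas treewidth one is polynomial.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A driver crossing a snowy region knows the map, and knows that only a few roads are closed, but not which ones. On the way, the driver collects two kinds of information: some roads are closed, and many others are open. When at most $k$ roads are closed and $k$ is fixed, the first kind of information takes polynomially many values. The second takes exponentially many, and it matters, since a road seen open in the morning is a reliable fallback in the afternoon.

How much of this information does an optimal traveller need? With one closed road, none of it. With two, an example in~\cite[Section~2.1]{BCENR} shows that it can decide the right move. We prove that, in this case, it is enough to remember a single open road and the way back to it. With three closed roads, choosing which roads to inspect is as hard as finding a small hitting set.

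\subsection{Related Work}

The Canadian Traveller Problem (CTP) is due to Papadimitriou and Yannakakis~\cite{PY}. Much of the literature concerns the competitive ratio~\cite{Westphal} or the expected cost under random blockages~\cite{FSBW}. We study the worst-case travel time, an objective considered by Bar-Noy and Schieber~\cite{BS}.

Bar-Noy and Schieber gave a polynomial algorithm for each fixed $k$. As explained in~\cite[Appendix~A]{BCENR}, it solves a different game, in which an edge seen open can still be blocked later. Similarly, the online replacement path algorithms of Adjiashvili and Senatore~\cite{AS} optimise over strategies that depend only on the current vertex and on the failed edges found so far. For $k=1$ this makes no difference, and we use their description of that case.

The closest work is that of Bellitto, Cohen, Escoffier, Nguyen and Rabie~\cite{BCENR}, where the status of an edge never changes. For temporal graphs with a locally informed traveller, they prove PSPACE-completeness in general, NP-hardness for $k=2$, and polynomiality for $k=1$. For static undirected graphs, they prove NP-hardness for $k=4$ using weighted multigraphs, and conjecture NP-hardness for $k=2$. We know of no later progress on $k=2$ or $k=3$. All our reductions borrow their idea of encoding a solution by the edges that the traveller sees open early in the game. Related temporal games, with delays in place of blockages, are studied in~\cite{FMNR,DKRTW}.

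\section{Definitions and Contributions}

\subsection{Preliminaries}

Graphs are loopless, and undirected unless stated otherwise. Parallel copies are distinct edges. Each edge $e$ has a non-negative integer length $d(e)$. We write $|P|$ for the total length of a walk $P$. A \emph{path} repeats no vertex, and $P[u,v]$ is its portion from $u$ to $v$. The target $t$ is fixed, and $\delta_H(v)$ is the distance from $v$ to $t$ in a graph $H$ (possibly $\infty$).

\begin{definition}[$k$-CTP]
We are given a graph $G=(V,E)$, vertices $s,t$ and a bound $T$. \emph{Traveller} starts at $s$. At the first visit of a vertex, \emph{Blocker} declares each of its undeclared edges \emph{open} or \emph{blocked}. Declarations are final, and at most $k$ edges are blocked in total. Traveller moves along open edges, and crossing $e$ takes time $d(e)$. The question is whether Traveller can guarantee to reach $t$ within time $T$.
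\end{definition}

Against a deterministic strategy of Traveller, Blocker may as well choose the set $F$ of blocked edges in advance. We use both points of view. The \emph{value} $\pi_k^H(v)$ is the least time that a strategy starting at $v$ in $H$ can guarantee against all $F$ with $|F|\leq k$. Adding edges to $H$ does not increase the value, since Traveller can ignore them. Following~\cite{BCENR}, a \emph{forced edge} is a set of $k+1$ parallel copies. Further copies would not change the game.

In a directed graph, an arc is revealed at its tail. Our results on directed graphs also hold, with the same proofs, if it is revealed at both endpoints.

\subsection{Temporal CTP}

\begin{definition}[Li-TCTP~\cite{BCENR}]
A temporal graph has \emph{time edges} $(u,v,\tau,d)$ with $d\geq1$. Such an edge can be taken from either endpoint at time $\tau$, and reaches the other at time $\tau+d$. Traveller starts at $s$ at time $0$ and may wait at vertices. The first visit of a vertex reveals the final status of all its time edges, including future ones. At most $k$ time edges are blocked, where $k$ is part of the input. The \emph{locally informed temporal CTP} asks whether Traveller can guarantee to reach $t$.
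\end{definition}

The \emph{underlying graph} joins two vertices when some time edge does.

\subsection{Contributions}

Our main result is a dichotomy for static graphs.

\begin{theorem}\label{th:main}
On undirected graphs, $k$-CTP is polynomial for $k\leq 2$ and NP-complete for every fixed $k\geq 3$. For every fixed $k\geq3$, approximating the value within any constant factor below $5/4$ is NP-hard, even on simple graphs with unit lengths.
\end{theorem}

Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:hard} gives the hardness result and membership in NP. The algorithm relies on walking paths backwards. This is essential: on directed graphs, $2$-CTP is NP-complete (Theorem~\ref{th:directed}).

Section~\ref{sec:temporal} returns to temporal graphs. We show that Li-TCTP is PSPACE-complete under the restrictions of~\cite{BCENR} together with the requirement that the underlying graph has treewidth at most two, and that it is polynomial for treewidth one.

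\section{Static CTP with at most two blocked edges}\label{sec:algo}

\begin{theorem}\label{th:two}
In a connected undirected graph $G=(V,E)$, the value $\pi_2^G(s)$ and an optimal strategy can be computed with $O(|E|^3\log |E|)$ operations.
\end{theorem}

We first describe the game after one blocked edge has been found. We then prove a structural lemma on its shortest solutions, and finally reduce $2$-CTP to a path problem in an auxiliary digraph.

The path problem is the following. In a digraph with a node $t$, each arc $\alpha$ has a \emph{label} $(\lambda,\mu)$, where $0\leq\lambda<\infty$ and $0\leq\mu\leq\infty$. The trivial walk at $t$ has cost $0$, and the walk formed by $\alpha$ and a walk $P$ to $t$ has cost
\[
\max\{\mu,\ \lambda+\operatorname{cost}(P)\}.
\]
The map $y\mapsto\max\{\mu,\lambda+y\}$ is non-decreasing and at least $y$. Hence Dijkstra's algorithm computes a minimum-cost walk from every node within its usual running time~\cite{Knuth}.

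\subsection{One blocked edge}

Below, $K$ stands for the edges known to be open and $R$ for the remaining time.

\begin{definition}[Safe walk]
Let $B$ be a walk from $v$ to $t$ in a graph $H$, and let $R\geq0$. Consider a step of $B$ that leaves a vertex $u$ along an edge $f$, after a prefix of length $\theta$. This step is \emph{critical} if
\[
\theta+\delta_{H-f}(u)>R .
\]
The walk is \emph{$(K,R)$-safe} if $|B|\leq R$ and every critical step uses an edge of $K$.
\end{definition}

A non-critical step stays non-critical when it starts earlier. In particular, deleting a closed subwalk preserves safety. So if a safe walk exists, then some shortest safe walk is a path.

\begin{lemma}\label{lem:one}
Let $H$ be directed or undirected. Traveller can go from $v$ to $t$ within time $R$ against every $F\subseteq E(H)\setminus K$ with $|F|\leq1$ if and only if there is a $(K,R)$-safe walk from $v$.
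\end{lemma}

\begin{proof}
Given a safe walk, Traveller follows it. If its next edge $f$ is blocked, then this step is not critical, and a shortest path in $H-f$ arrives on time.

Conversely, take a winning strategy, and let $\tau(u)$ be the time of the first visit of $u$ when $F=\emptyset$. Starting from $t$, repeatedly go back along the edge through which the current vertex was first entered. This gives a path $B$ from $v$ to $t$, whose vertices appear in the order of their first visits and satisfy $|B[v,u]|\leq\tau(u)$. In particular $|B|\leq R$. Suppose that $B$ leaves $u$ along $f\notin K$. The plays for $F=\emptyset$ and $F=\{f\}$ coincide up to the first visit of $u$. Hence $\tau(u)+\delta_{H-f}(u)\leq R$, and this step is not critical.
\end{proof}

Give each traversal of an edge $f$ from a vertex $u$ the label $(d(f),\delta_{H-f}(u))$. A walk is $(\emptyset,R)$-safe exactly when its cost is at most $R$. Thus $\pi_1^H(v)$ is the minimum cost from $v$, and $1$-CTP is polynomial. This is the algorithm of~\cite{AS}.

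\subsection{The last critical edge}

A safe walk may rely on many known edges. The next lemma says that, after the last such edge, Traveller does not need the earlier part of the walk, even for detours.

\begin{lemma}\label{lem:sep}
Let $H$ be undirected, and let the path $B$ be a shortest $(K,R)$-safe walk from $x$. Suppose that $B$ has a critical step, and that the last one goes from $a$ to $b$. Let $H'$ be obtained from $H$ by deleting the edges of $B[x,a]$. Then
\[
|B[x,b]|+\pi_1^{H'}(b)\leq R .
\]
\end{lemma}

\begin{proof}
Let $h$ be the edge of the last critical step, and put $\theta(u)=|B[x,u]|$ for $u$ on $B$. By Lemma~\ref{lem:one}, it suffices to show that $B[b,t]$ is $(\emptyset,R-\theta(b))$-safe in $H'$. So let $B[b,t]$ leave $u$ along $f$. We must prove that $\theta(u)+\delta_{H'-f}(u)\leq R$.

This step is not critical in $B$, so $H-f$ has a path $P$ from $u$ to $t$ with $\theta(u)+|P|\leq R$. Let $q$ be the last vertex of $P$ that lies on $B[x,u]$. We claim that
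\begin{equation}\label{eq:retrace}
|B[q,u]|\leq|P[u,q]| .
\end{equation}
Suppose not. Let $B'$ follow $B[x,q]$, then $P[u,q]$ backwards, then $B[u,t]$. It is strictly shorter than $B$. The steps of its first part are those of $B$, and the steps of its last part start earlier than in $B$. A step of the middle part leaves a vertex $w$ along the edge $f'$ that precedes $w$ on $P$, and it starts before time $\theta(u)$. The path $P[w,t]$ avoids $f'$ and has length at most $|P|$, so this step is not critical. Thus $B'$ is $(K,R)$-safe, contradicting the choice of $B$. This proves~\eqref{eq:retrace}.

Let $P'$ follow $B[q,u]$ backwards and then $P[q,t]$. This walk avoids $f$, and $\theta(u)+|P'|\leq R$ by~\eqref{eq:retrace}. By the choice of $q$, the path $P[q,t]$ contains no edge of $B[x,u]$.

If $q$ were on $B[x,a]$, the part of $P'$ from $a$ to $t$ would avoid $h$. We would get $\theta(a)+\delta_{H-h}(a)\leq\theta(u)+|P'|\leq R$, although the step along $h$ is critical. Therefore $q$ lies on $B[b,u]$, and $P'$ is a walk in $H'-f$.
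\end{proof}

\subsection{Two blocked edges}

We build a labelled digraph $D$. It has a node $v$ for each $v\in V$, meaning that Traveller is at $v$ and relies on no knowledge. It has a node $(v,g)$ for each edge $g$ incident to $v$, meaning that Traveller is at $v$ and relies only on $g$ being open. For a vertex $b$ and a number $\gamma$, let $G_{b,\gamma}$ be the spanning subgraph of $G$ with edge set
\[
\{e\in E:\ \pi_1^{G-e}(b)\leq\gamma\}.
\]
There are four types of arcs.
\begin{itemize}
\item \emph{Look:} $v\to(v,g)$, with label $(0,\pi_1^{G-g}(v))$.
\item \emph{Forget:} $(v,g)\to v$, with label $(0,0)$.
\item \emph{Cross:} $(u,g)\to(v,g)$, where $g$ joins $u$ and $v$, with label $(d(g),0)$.
\item \emph{Excursion:} let $(a,h)$ and $(x,g)$ be nodes, and let $b$ be the other endpoint of $h$. Take any finite $\gamma\in\{\pi_1^{G-e}(b):e\in E\}$ such that $G_{b,\gamma}$ contains $g$ and the distance $\lambda$ from $a$ to $x$ in $G_{b,\gamma}$ is finite. We add an arc $(a,h)\to(x,g)$ with label $(\lambda,\ 2\lambda+d(h)+\gamma)$.
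\end{itemize}
Let $\Phi(\sigma)$ be the minimum cost of a walk from the node $\sigma$ to the node $t$. We show that $\Phi(s)=\pi_2^G(s)$.

\begin{lemma}\label{lem:sound}
A walk of finite cost $c$ from $s$ to $t$ in $D$ yields a strategy that reaches $t$ within time $c$ against two blocked edges.
\end{lemma}

\begin{proof}
We prove this for walks from any node, by induction on the number of arcs. From a node $(v,g)$, the strategy is only required to work when $g$ is open. It suffices to give, for each arc with label $(\lambda,\mu)$, a procedure that either reaches $t$ within time $\mu$, or reaches the situation described by the head of the arc within time $\lambda$. In the second case, Traveller discards all other observations and applies the induction hypothesis.

Forget and Cross are immediate. For Look, Traveller examines $g$. If it is blocked, they play an optimal strategy against one blocked edge in $G-g$.

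For Excursion, Traveller follows a shortest path from $a$ to $x$ in $G_{b,\gamma}$. If they reach $x$ and $g$ is open, we are done. Otherwise they find a blocked edge $e$ of $G_{b,\gamma}$, which is either the next edge of the path or $g$. They walk back to $a$, cross the open edge $h$, and play optimally from $b$ against one blocked edge in $G-e$. This takes time at most $2\lambda+d(h)+\gamma$.
\end{proof}

\begin{lemma}\label{lem:complete}
We have $\Phi(s)\leq\pi_2^G(s)$.
\end{lemma}

\begin{proof}
Assume that $T=\pi_2^G(s)$ is finite. Fix an optimal strategy, and let $W$ be its walk when nothing is blocked. Order the vertices of $W$ by first visit, and let $\tau(x)$ be the time of the first visit of $x$. Let $K(x)$ be the set of edges with an endpoint strictly before $x$ in this order. An edge is \emph{new at $x$} if it is incident to $x$ and not in $K(x)$.

Call a vertex $x$ of $W$ \emph{good} if $\tau(x)+\Phi(x)\leq T$, or if $\tau(x)+\Phi(x,g)\leq T$ for some edge $g$ that is new at $x$. The vertex $t$ is good. Let $x$ be the first good vertex, and put $R=T-\tau(x)$.

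\medskip\noindent\emph{Case 1: $\Phi(x)\leq R$.}
If $x=s$, the lemma holds. Otherwise $W$ first enters $x$ from an earlier vertex $y$, along an edge $g$. Then $g$ is new at $y$, and $\tau(y)+d(g)\leq\tau(x)$. Cross followed by Forget gives $\Phi(y,g)\leq d(g)+R\leq T-\tau(y)$. So $y$ is good, a contradiction.

\medskip\noindent\emph{Case 2: $\Phi(x)>R$.}
Then $\Phi(x,g)\leq R$ for some $g$ that is new at $x$, and the Look arc shows that
\begin{equation}\label{eq:need}
\pi_1^{G-g}(x)>R .
\end{equation}
Whenever the blocked set is disjoint from $K(x)$, the fixed strategy follows $W$ up to the first visit of $x$. Its continuation therefore reaches $t$ within time $R$ if $g$ and at most one other edge outside $K(x)$ are blocked. By Lemma~\ref{lem:one}, there is a $(K(x),R)$-safe walk from $x$ in $H=G-g$. Let the path $B$ be a shortest one.

By~\eqref{eq:need} and Lemma~\ref{lem:one}, $B$ has a critical step. Let the last one go from $a$ to $b$ along $h$, and put
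\[
\gamma=\max\bigl\{\pi_1^{G-e}(b):\ e=g\text{ or $e$ is an edge of }B[x,a]\bigr\}.
\]
Each graph $G-e$ in this maximum contains the graph $H'$ of Lemma~\ref{lem:sep}, so $\gamma\leq R-|B[x,b]|$. The graph $G_{b,\gamma}$ contains $g$ and $B[x,a]$. Hence there is an Excursion arc $(a,h)\to(x,g)$ with $\lambda\leq|B[x,a]|$ and
\[
\mu=2\lambda+d(h)+\gamma\leq\lambda+|B[x,b]|+\gamma\leq\lambda+R .
\]
This arc, alone or preceded by the Cross arc $(b,h)\to(a,h)$, gives
\begin{equation}\label{eq:both}
\Phi(y,h)\leq|B[x,y]|+R\qquad\text{for both }y\in\{a,b\}.
\end{equation}

Since $B$ is safe, $h\in K(x)$. Let $y$ be the endpoint of $h$ that $W$ visits first. Then $y$ precedes $x$, and $h$ is new at $y$. The part of $W$ between the first visits of $y$ and $x$ has length $\tau(x)-\tau(y)$. It uses only edges of $K(x)$, so it avoids $g$. If it were shorter than $B[x,y]$, then its reverse followed by $B[y,t]$ would be a $(K(x),R)$-safe walk in $H$ shorter than $B$. Thus $|B[x,y]|\leq\tau(x)-\tau(y)$, and~\eqref{eq:both} gives $\Phi(y,h)\leq T-\tau(y)$. So $y$ is good, a contradiction.
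\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, a minimum-cost walk from $s$ in $D$ gives the value and an optimal strategy. All distances $\delta_{G-e-f}(v)$, all values $\pi_1^{G-e}(v)$ and all distances needed for Excursion arcs are obtained from $O(|E|^2)$ runs of Dijkstra's algorithm on graphs of size $O(|E|)$. The digraph $D$ has $O(|E|)$ nodes and $O(|E|^3)$ arcs, and one more run computes $\Phi$.
\end{proof}

\section{Hardness for three blocked edges}\label{sec:hard}

\begin{theorem}\label{th:three}
For every fixed $k\geq3$, it is NP-hard to approximate $\pi_k^G(s)$ within any constant factor below $5/4$, even if $G$ is simple, undirected and has unit lengths.
\end{theorem}

\begin{proof}
Consider sets $S_1,\dots,S_m\subseteq\{1,\dots,n\}$, each of size at least two, and an integer $1\leq\kappa\leq n$. A \emph{hitting set} is a set that meets every $S_j$. For every constant integer $C\geq1$, it is NP-hard to distinguish between the following cases:
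\begin{itemize}
\item (Yes) some hitting set has at most $\kappa$ elements;
\item (No) every hitting set has more than $5C\kappa$ elements.
\end{itemize}
Indeed, Dinur, Guruswami, Khot and Regev~\cite{DGKR} prove that any constant gap below $r-1$ is NP-hard for sets of size $r\geq3$.

To avoid weights and parallel edges, we use \emph{roads}. A road of length $r\geq2$ between $u$ and $v$ consists of $r+1$ layers. The first is $\{u\}$, the last is $\{v\}$, and each other layer has four new vertices. Consecutive layers are completely joined. Crossing the road takes time at least $r$. If at most three of its edges are blocked, Traveller can cross it in time at most $r+6$. They move forward until they are two layers from the end, which is possible because each vertex on the way has four forward edges. They then try the four remaining two-edge paths in turn, and each failure costs at most $2$.

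Put $\rho=m+k$ and $M=C\kappa\rho$. The \emph{main vertices} of $G$ are $t$, $w$ and the elements of
\begin{align*}
A&=\{s\}\cup\{x_i,z_i:1\leq i\leq n\},\\
Z&=\{c_0,\dots,c_m\}\cup\{p_j:1\leq j\leq m\}\cup\{y_{ij}:1\leq j\leq m,\ i\in S_j\}.
\end{align*}
They are connected as follows, for all valid indices $i$ and $1\leq j\leq m$ (see Figure~\ref{fig:three}):
\begin{itemize}
\item single edges $x_iz_i$, $c_{j-1}c_j$, $p_jc_j$ and $p_jy_{ij}$;
\item roads of length $\rho$ between $s$ and $x_i$;
\item roads of length $M$ for the pairs $(s,c_0)$, $(s,w)$, $(c_{j-1},p_j)$ and $(y_{ij},z_i)$;
\item roads of length $2M$ for the pairs $(c_m,t)$ and $(c_{j-1},w)$;
\item two paths of two edges from $w$ to $t$, which form the \emph{gate};
\item $k-3$ paths of two edges from $s$ to $t$, called the \emph{direct paths}.
\end{itemize}
Each two-edge path has its own middle vertex. The graph is simple and has polynomial size.

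\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=8mm},
road/.style={double,thick}]
\node[v] (s) at (0,0) {$s$};
\node[v] (c0) at (2.2,0) {$c_0$};
\node[v] (ca) at (4.2,0) {$c_{j-1}$};
\node[v] (cb) at (6.6,0) {$c_j$};
\node[v] (cm) at (8.6,0) {$c_m$};
\node[v] (t) at (10.8,0) {$t$};
\node[v] (x) at (0,2) {$x_i$};
\node[v] (z) at (1.8,2) {$z_i$};
\node[v] (y) at (4.2,2) {$y_{ij}$};
\node[v] (p) at (6.6,2) {$p_j$};
\node[v] (w) at (4.2,-1.9) {$w$};
\draw (x)--(z) (y)--(p) (p)--(cb) (ca)--(cb);
\draw[dotted,thick] (c0)--(ca) (cb)--(cm);
\draw[road] (s)--node[left]{$\rho$}(x);
\draw[road] (s)--node[above]{$M$}(c0);
\draw[road] (z)--node[above]{$M$}(y);
\draw[road] (ca)--node[above left]{$M$}(p);
\draw[road] (s)--node[below left]{$M$}(w);
\draw[road] (ca)--node[right]{$2M$}(w);
\draw[road] (cm)--node[above]{$2M$}(t);
\draw[dashed,thick] (w)--node[below right]{gate}(t);
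\end{tikzpicture}
\caption{The part of $G$ for a set $S_j$ and an element $i\in S_j$. Double lines are roads.}
\label{fig:three}
\end{figure}

Appendix~\ref{app:three} proves that the value is at most $(4+17/C)M$ in the Yes case and at least $5M$ in the No case. Taking $C$ large gives the theorem.

The idea is that Traveller first inspects the edges $x_iz_i$ for the elements of a hitting set. Blocker selects $S_j$ by blocking $c_{j-1}c_j$. This sends Traveller to $p_j$, where Blocker blocks $p_jc_j$. The gate can no longer be closed, and the quick way to it passes through an edge $z_ix_i$ with $i\in S_j$. Unless Traveller has already seen this edge, Blocker uses the third block on it.
\end{proof}

\begin{lemma}\label{lem:np}
For fixed $k$, the undirected and directed $k$-CTP and Li-TCTP belong to NP.
\end{lemma}

\begin{proof}
Traveller learns nothing between two consecutive first visits. Closed subwalks within such a stretch can be deleted, or replaced by waiting in the temporal case. We may therefore assume that every play has at most $|V|^2$ edges.

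The certificate lists, for each of the polynomially many sets $F$ with $|F|\leq k$, a winning walk $W_F$ that avoids $F$. We check that any two walks $W_F,W_{F'}$ coincide up to the first vertex revealing an edge of $F\mathbin{\triangle}F'$, and coincide entirely if there is none. The plays of a strategy pass this test. Conversely, a family that passes it defines a strategy, because all sets consistent with the current observations prescribe the same next move.
\end{proof}

The reduction above, with $T=5M-1$ and $C=18$, shows that the decision problem is NP-hard. Together with Lemma~\ref{lem:np} and Section~\ref{sec:algo}, this proves Theorem~\ref{th:main}. Lemma~\ref{lem:np} also shows that Li-TCTP with $k=2$, which is NP-hard by~\cite{BCENR}, is NP-complete. That temporal reduction can be transposed to directed static graphs (see Appendix~\ref{app:directed}).

\begin{theorem}\label{th:directed}
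On directed graphs, $k$-CTP is polynomial for $k\leq1$ and NP-complete for every fixed $k\geq2$.
\end{theorem}

\section{Locally Informed Temporal CTP with small treewidth}\label{sec:temporal}

\begin{theorem}\label{th:temporal}
Li-TCTP is PSPACE-complete even if all lengths are $1$, each underlying edge appears at a single time (possibly in several copies), and the underlying graph has treewidth at most two, and hence is planar. It is polynomial if the underlying graph is a forest.
\end{theorem}

\begin{proof}
In a forest, let $s=v_0,\dots,v_r=t$ be the path from $s$ to $t$; if there is none, Traveller loses. At $v_i$, Traveller takes the available open edge that reaches $v_{i+1}$ earliest. This succeeds whenever an open temporal walk from $s$ to $t$ exists, so it is optimal. Let $a(i,b)$ be the latest arrival at $v_i$ that Blocker can cause with $b$ blocks. Then $a(0,b)=0$. Moreover, $a(i+1,b)$ is the maximum, over $0\leq b'\leq b$, of the $(b'+1)$-th smallest arrival time among the time edges $v_iv_{i+1}$ that leave no earlier than $a(i,b-b')$, taken to be $\infty$ if there are too few. Traveller wins exactly when $a(r,k)<\infty$. We may assume $k\leq|E|$, so this is polynomial.

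Membership in PSPACE is shown in~\cite{BCENR}. For hardness, we reduce from deciding a formula $Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$, where the $Q_i$ are quantifiers and the $C_j$ are clauses~\cite{SM}. We keep the budget of~\cite{BCENR}, namely $k=\nu+2m$, where $\nu$ is the number of universal variables. The new feature is that Traveller returns to $s$ after each gadget. The clause chosen by Blocker is recorded only by the return time and the remaining budget.

\emph{Date} $\alpha$ means time $2\alpha$. For integers $\alpha<\beta$, a \emph{link} $u\to v\,[\alpha,\beta]$ is a path from $u$ to $v$ through new vertices, whose edges have length $1$ and appear at times $2\alpha,2\alpha+1,\dots,2\beta-1$, in this order. All its edges but the first are forced. The number of copies of the first edge is the \emph{multiplicity} of the link. The link is \emph{single} if this is $1$, and \emph{forced} if it is $k+1$. A traveller who waits inside a link, or enters it from $v$, is stuck for ever. So a link is a one-way connection whose status is revealed at $u$.

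The graph has vertices $s,t,w,q$, one vertex for each literal, a vertex $a_i$ for each universal variable, and a vertex $z_{\ell,j}$ for each literal $\ell\in C_j$. For each variable $x_i$, with $r=4(i-1)$, we add:
\begin{itemize}
\item forced links $s\to\overline{x_i}\,[r+2,r+3]$, $\overline{x_i}\to s\,[r+3,r+4]$ and $x_i\to s\,[r+3,r+4]$;
\item if $x_i$ is existential, a forced link $s\to x_i\,[r+2,r+3]$;
\item if $x_i$ is universal, forced links $s\to a_i\,[r,r+1]$ and $a_i\to s\,[r+1,r+2]$, and single links $a_i\to x_i\,[r+1,r+3]$ and $x_i\to t\,[r+3,r+4]$.
\end{itemize}
With $L=4n$ and $b_j=2(m-j)+1$, we also add:
\begin{itemize}
\item a forced link $s\to w\,[L,L+1]$ and a link $w\to t\,[L+1,L+2]$ of multiplicity $2m$;
\item a forced link $s\to q\,[L,L+1]$ and a single link $q\to t\,[L+1,L+2]$;
\item for each $j$, a \emph{return link} $q\to s\,[L+1,L+1+j]$ of multiplicity $2$;
\item for each $j$ and $\ell\in C_j$, a forced link $s\to\ell\,[L+1+j,L+2+j]$, a single link $\ell\to z_{\ell,j}\,[L+2+j,L+3+j]$, and a link $z_{\ell,j}\to t\,[L+3+j,L+4+j]$ of multiplicity $b_j+1$.
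\end{itemize}

In the underlying graph, suppress the inner vertices of the links and then the vertices $a_i$ and $z_{\ell,j}$, merging parallel edges as they arise. Each of these vertices has at most two neighbours when it is eliminated. Every remaining vertex other than $s,t$ then has all its neighbours in $\{s,t\}$. This elimination order shows that the treewidth is at most two. Appendix~\ref{app:temporal} proves that Traveller wins exactly when the formula is true.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} D.~Adjiashvili and M.~Senatore. The online replacement path problem. arXiv:1206.5959, 2012.
\bibitem{BS} A.~Bar-Noy and B.~Schieber. The Canadian traveller problem. In \emph{SODA}, pages 261--270, 1991.
\bibitem{BCENR} T.~Bellitto, J.~Cohen, B.~Escoffier, M.-H.~Nguyen and M.~Rabie. Canadian traveller problems in temporal graphs. In \emph{WG}, 2025. References are to arXiv:2407.16491.
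\bibitem{DKRTW} T.~Depian, C.~Kern, S.~R\"oder, S.~Terziadis and M.~Wallinger. Network navigation with online delays is PSPACE-complete. arXiv:2308.12265, 2023.
\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.}, 34(5):1129--1146, 2005.
\bibitem{FSBW} D.~Fried, S.~E.~Shimony, A.~Benbassat and C.~Wenner. Complexity of Canadian traveler problem variants. \emph{Theoret. Comput. Sci.}, 487:1--16, 2013.
\bibitem{FMNR} E.~F\"uchsle, H.~Molter, R.~Niedermeier and M.~Renken. Temporal connectivity: coping with foreseen and unforeseen delays. arXiv:2201.05011, 2022.
\bibitem{Knuth} D.~E.~Knuth. A generalization of Dijkstra's algorithm. \emph{Inform. Process. Lett.}, 6(1):1--5, 1977.
\bibitem{PY} C.~H.~Papadimitriou and M.~Yannakakis. Shortest paths without a map. \emph{Theoret. Comput. Sci.}, 84(1):127--150, 1991.
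\bibitem{SM} L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring exponential time. In \emph{STOC}, pages 1--9, 1973.
\bibitem{Westphal} S.~Westphal. A note on the $k$-Canadian traveller problem. \emph{Inform. Process. Lett.}, 106(3):87--89, 2008.
\end{thebibliography}

\appendix

\section{Remaining part of the proof of Theorem~\ref{th:three}}\label{app:three}

\paragraph{The Yes case.}
Let $X$ be a hitting set with $|X|\leq\kappa$. Traveller first tries the direct paths, which takes time at most $2k$. If they all fail, at most three other edges are blocked, so every road can be crossed with an overhead of at most $6$. From now on we count only these three edges.

Traveller makes a round trip from $s$ to $x_i$ for each $i\in X$, goes to $c_0$, and follows $c_0,c_1,\dots$. Whenever they reach $c_m$, they take the road to $t$. At the first blocked edge $c_{j-1}c_j$, if any, they take the road to $p_j$.
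\begin{itemize}
\item If $p_jc_j$ is open, they cross it and continue towards $c_m$. If they meet a second blocked edge $c_{j'-1}c_{j'}$, they take the road from $c_{j'-1}$ to $w$.
\item If $p_jc_j$ is blocked, take $i\in X\cap S_j$. Traveller knows the status of both $p_jy_{ij}$ and $x_iz_i$. If one is blocked, then all three blocked edges are known, and Traveller replaces $i$ by another element of $S_j$. In either case, both edges are open for the chosen $i$. Traveller follows $p_j,y_{ij},z_i,x_i,s,w$.
\end{itemize}
If Traveller reaches $w$, then two blocked edges lie outside the gate. One gate path is therefore open, and they reach $t$ in at most $4$ more steps.

Every such play uses at most four roads of the types $M$ and $2M$, with total length at most $4M$. It also uses at most $2\kappa+1$ roads between $s$ and the $x_i$, and at most $m+2$ single edges. Since $\rho=m+k\geq4$, its length is at most
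\[
4M+(2\kappa+1)\rho+6(2\kappa+5)+2k+m+6\ \leq\ 4M+17\kappa\rho\ =\ (4+17/C)M .
\]

\paragraph{The No case.}
Blocker blocks the first edge of every direct path, and keeps three blocks. They never block an edge of a road, so we only need to follow the main vertices that Traveller visits. To \emph{close the gate} means to reserve two blocks for the two gate edges at $w$, to be used at the first visit of $w$. With the direct paths blocked, the construction gives two bounds.
\begin{itemize}
\item[(a)] Every vertex of $Z$ is at distance at least $2M$ from both $w$ and $t$.
\item[(b)] If the gate is closed, $t$ can only be reached through $c_m\in Z$. It is then at distance at least $3M$ from $A$, and at least $4M$ from $w$.
\end{itemize}
The first main vertex outside $A$ that Traveller visits is $w$, some $y_{ij}$, or $c_0$. It is reached at time at least $M$.

If it is $w$, Blocker closes the gate, and the total time is at least $5M$ by~(b). If it is $y_{ij}$, Blocker blocks $p_jy_{ij}$ and closes the gate. Traveller must return to $z_i\in A$, at time at least $2M$, and (b) again gives $5M$.

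Suppose that it is $c_0$, and let $X=\{i:x_i\text{ has been visited}\}$. If $X$ is a hitting set, the time is already at least $|X|\rho>5M$. Otherwise, choose $j$ with $S_j\cap X=\emptyset$. For $i\in S_j$, the vertex $z_i$ is also unvisited, since so far it could only be reached through $x_i$. Blocker reserves one block for $c_{j-1}c_j$. Consider the next main vertex that Traveller visits outside
\[
\{c_0,\dots,c_{j-1}\}\cup\{p_{j'}:j'<j\}\cup\{y_{ij'}:j'<j,\ i\in S_{j'}\}.
\]
It is reached at time at least $2M$, and lies in $A\cup\{w,p_j\}$. If it lies in $A\cup\{w\}$, Blocker closes the gate, and (b) gives $5M$.

If it is $p_j$, Blocker blocks $p_jc_j$. This is allowed because neither endpoint was visited before. The next main vertex outside $\{p_j\}\cup\{y_{ij}:i\in S_j\}$ is reached at time at least $3M$, and is either $c_{j-1}$ or some $z_i$ with $i\in S_j$. In the first case, (a) gives $5M$. In the second, $x_iz_i$ is revealed only now, and Blocker uses the third block on it. Traveller must return to $Z$, and (a) gives at least $5M$ once more.

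\section{Proof of Theorem~\ref{th:directed}}\label{app:directed}

The case $k\leq1$ follows from Lemma~\ref{lem:one}, and membership in NP from Lemma~\ref{lem:np}. It suffices to prove hardness for $k=2$: for larger $k$, we add $k-2$ unit arcs from $s$ to $t$, all of which Blocker must block.

Take a 3-SAT formula with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$. The vertices are $s=v_0,\dots,v_n$, the literals, $c_1,\dots,c_{m+1}$, $z$ and $t$. Lengths are $1$ unless specified. We add:
\begin{itemize}
\item forced arcs $v_{i-1}\to\ell\to v_i$ and a single arc $\ell\to z$, for $\ell\in\{x_i,\overline{x_i}\}$;
\item forced arcs $v_n\to z$ and $v_n\to c_1$, and two copies of $z\to t$;
\item single arcs $c_j\to c_{j+1}$, and a forced arc $c_{m+1}\to t$ of length $2$;
\item a forced arc $c_j\to\ell$ of length $m+1-j$ for each $\ell\in C_j$.
\end{itemize}
Let $T=2n+m+3$.

Suppose that the formula is satisfiable. Traveller goes to $v_n$ through the true literals. If they have seen a blocked arc, they win through $z$. Otherwise they follow $c_1,c_2,\dots$, reaching $c_j$ at time $2n+j$. Either they reach $t$ at time $T$, or some arc $c_j\to c_{j+1}$ is blocked. In that case they reach a true literal $\ell\in C_j$ at time $T-2$. The arc $\ell\to z$ was seen open, and at most one copy of $z\to t$ is blocked, so they win.

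Suppose that the formula is not satisfiable. If Traveller reaches $z$ before anything is blocked, Blocker blocks both arcs to $t$. So Traveller must reach $c_1$, having visited exactly one literal of each variable. Some clause $C_j$ contains no visited literal. If Traveller leaves the path $c_1,c_2,\dots$ before $c_j$, they reach a literal at time $T-2$. They must then go to $z$, where they lose as before. Otherwise Blocker blocks $c_j\to c_{j+1}$. Traveller reaches an unvisited literal $\ell$ at time $T-2$, and Blocker blocks $\ell\to z$. Every remaining route to $t$ has length at least $3$.

\section{Remaining part of the proof of Theorem~\ref{th:temporal}}\label{app:temporal}

We call the period between dates $4(i-1)$ and $4i$ \emph{round $i$}.

\paragraph{The formula is true.}
Traveller follows a winning strategy of the existential player. If $x_i$ is existential, they visit the literal chosen by this strategy and return to $s$. If $x_i$ is universal, they go to $a_i$. When $a_i\to x_i$ is blocked, they set $x_i$ to false and follow $a_i,s,\overline{x_i},s$. Otherwise they set $x_i$ to true and go to $x_i$. There they win at once if $x_i\to t$ is open, and return to $s$ if it is blocked.

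At date $L$, Traveller is at $s$. They have visited the true literals of a satisfying assignment, and have seen one blocked single link for each universal variable. If they have seen any further blocked edge, fewer than $2m$ blocks remain, and they win through $w$. Otherwise every link $\ell\to z_{\ell,j}$ with $\ell$ true is open, and they go to $q$.

Blocker must block $q\to t$, and cannot then cut all $m$ return links. Traveller takes the usable return link of least index $j$. At most $2m-1-2(j-1)=b_j$ blocks remain. Traveller goes from $s$ to a true literal $\ell\in C_j$, then to $z_{\ell,j}$, and then to $t$ along a link of multiplicity $b_j+1$.

\paragraph{The formula is false.}
Blocker builds an assignment. An existential variable $x_i$ is true exactly when Traveller visits the vertex $x_i$ in round $i$. Universal variables are set by a winning strategy of the universal player. In a universal round $i$, Blocker blocks $a_i\to x_i$ if the variable is false and Traveller visits $a_i$. They block $x_i\to t$ if the variable is true and Traveller visits $x_i$. Nothing else is blocked before date $L$, and Traveller does not reach $t$ by that date.

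Traveller can reach at most one of $x_i,\overline{x_i}$ in round $i$, and can enter neither in another round. Blocker spends at most one block in each universal round, and if they spend one, Traveller does not visit the false literal of that round. So at least $2m$ blocks remain at date $L$, and if exactly $2m$ remain, no false literal has been visited.

If Traveller now goes to $w$, Blocker cuts $w\to t$ and wins. If Traveller goes to $q$, Blocker blocks $q\to t$. Every other route to $t$ passes through some $z_{\ell,j}$, whose only outgoing link has multiplicity $b_j+1\leq2m$. Blocker therefore wins by cutting that link, unless exactly $2m$ blocks remained at date $L$ and Traveller went to $q$.

In this last case, let $C_j$ be a false clause. At $q$, Blocker also cuts the return links $1,\dots,j-1$, and keeps $b_j$ blocks. Traveller returns to $s$ at date $L+1+j$ or later, which is too late for every $z_{\ell,j'}$ with $j'<j$. To reach $z_{\ell,j}$, they must enter $\ell\in C_j$ at date $L+2+j$. This is their first visit of $\ell$, so Blocker blocks $\ell\to z_{\ell,j}$. Traveller can thus only reach a vertex $z_{\ell',j'}$ with $j'>j$. Blocker still has at least $b_j-1\geq b_{j'}+1$ blocks, and cuts its link to $t$.

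\end{document}
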